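\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\na{\nabla}
\def\ona{\overline{\nabla}}
\def\oDe{\overline{\Delta}}
\def\LL{\mathcal L}
\def\oL{\overline{\mathcal L}}
\def\dv{\overline{\mathrm{div}}\,}
\def\lan{\langle}
\def\ran{\rangle}
\def\La{\Lambda}
\def\ep{\epsilon}

\begin{document}

\title{Entropy and the first eigenvalue for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first eigenvalue of the $\LL$ operator on a properly
embedded self-shrinker in $\R^{n+1}$ with entropy $\La$ is at least
$\frac14+c(n)\La^{-4}$. This improves the bound $\frac14$ of Ding--Xin and
Brendle--Tsiamis for every such self-shrinker, with no assumption on
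curvature, topology or diameter. We give applications to compact
self-shrinkers in $\R^3$ and to a gap theorem for the second fundamental form.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a smooth hypersurface in $\R^{n+1}$ with position vector $X$,
second fundamental form $B$ and mean curvature vector $H$. It is a
\emph{self-shrinker} when
\begin{equation}\label{ss}
H=-\frac{X^N}{2},
\end{equation}
where $X^N$ is the normal part of $X$. Such hypersurfaces model the
singularities of mean curvature flow. They carry the weight
$\rho=e^{-|X|^2/4}$ and the operator $\LL=\Delta-\frac12\lan X,\na\cdot\ran$
of Colding--Minicozzi \cite{CM}, which is symmetric for $\rho\,d\mu$. Its first
eigenvalue is
$$\lambda_1=\inf\Big\{\int_M|\na u|^2\rho;\quad \int_Mu^2\rho=1,\ \int_Mu\rho=0\Big\}.$$
A properly embedded self-shrinker has at most Euclidean volume growth
\cite{DX}, and its \emph{entropy} is the finite number
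$$\La=(4\pi)^{-n/2}\int_M\rho\ \ge1 .$$

The coordinate functions give $\lambda_1\le\frac12$. Ding--Xin \cite{DX} proved
$\lambda_1\ge\frac14$ for compact embedded self-shrinkers, and Brendle--Tsiamis
\cite{BT} proved the same for all properly embedded ones. Conrado--Zhou
\cite{CZ} treated hypersurfaces in Ricci shrinkers. To our knowledge,
$\frac14$ has remained the best lower bound for general embedded self-shrinkers.
The value $\frac12$ is conjectured (see \cite{LZ}), in analogy with Yau's
conjecture \cite{Y} for minimal hypersurfaces in $\mathbb S^{n+1}$.

In the sphere, the counterpart of $\frac14$ is the bound $\frac n2$ of
Choi--Wang \cite{CW}. It was improved by Zhao \cite{Z1,Z2},
Duncan--Sire--Spruck \cite{DSS} and Jim\'enez--Tapia Chinchay--Zhou \cite{JTZ}.
For general hypersurfaces their gains depend on $\max|B|$ and may tend to zero
when it becomes large. For self-shrinkers we obtain a gain in which the
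curvature does not appear.

\begin{theorem}\label{main}
For each $n\ge2$ there is a constant $c(n)>0$ such that every properly embedded
self-shrinker $M^n$ in $\R^{n+1}$, compact or not, satisfies
$$\lambda_1\ge\frac14+\frac{c(n)}{\La^4},$$
where $\La$ is the entropy of $M$.
\end{theorem}

An entropy bound controls neither the curvature nor the topology, as the
examples of Kapouleas--Kleene--M\o ller \cite{KKM} show. So there is no smooth
compactness behind Theorem \ref{main}, and the proof has to allow for close
sheets joined by arbitrarily small necks.

\begin{remark}
Theorem \ref{main} falls short of the conjecture $\lambda_1=\frac12$, which we
neither prove nor disprove. We also do not obtain a gain depending on $n$ alone,
and we do not expect the exponent $4$ to be optimal.
\end{remark}

As in \cite{CW,DX,BT}, we start from Reilly's formula \cite{R}. We apply it on
both sides of $M$ with cut-off functions, following \cite{BT}. Thus we work with
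the two-sided Dirichlet-to-Neumann operator, whose first eigenvalue was bounded
in terms of the volume by Zhao \cite{Z2} in the spherical case. The task is to
bound from below the Hessian term which is dropped in \cite{DX,BT}.

Suppose that $\lambda_1$ is close to $\frac14$. In Section 2 we use the resolvent
of the Dirichlet-to-Neumann operator to find a function $\phi$ on $M$ which
varies slowly below a certain length scale, and whose single layer potential has
small Hessian. In Section 3 we compare Reilly's formula with its mollified
version. The difference measures the tilt between nearby tangent planes of $M$,
a two-point form of Allard's tilt-excess \cite{Al}, and it has a good sign away
from the zero set of $\phi$. In Section 4 we deduce that a local average of
$\phi$ has small gradient, which contradicts the Poincar\'e inequality.

From now on $M$ is a properly embedded self-shrinker without boundary in
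$\R^{n+1}$, $n\ge2$, and $\nu$ is a local unit normal. We regard its volume
element $\mu$ as a measure on $\R^{n+1}$. A bar marks operators of $\R^{n+1}$,
for example $\oL=\oDe-\frac12\lan X,\ona\cdot\ran$, and $B_r$ denotes a ball
centered at the origin. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner
product and the norm of $L^2(M,\rho\,d\mu)$, and
$\|v\|_{H^1}^2=\|v\|^2+\|\na v\|^2$. Integrals with no domain are over
$\R^{n+1}\setminus M$ with Lebesgue measure, and $\iint$ is over $M\times M$
with $d\mu(x)d\mu(y)$. Positive constants $c,C$ depend only on $n$, unless
subscripts show a further dependence.

\section{A Reilly Formula for the Resolvent on Self-shrinkers}

Let us collect three known facts. First, by \cite[Section 7.2]{CM},
\begin{equation}\label{ent}
(4\pi s)^{-n/2}\int_Me^{-\frac{|y-x|^2}{4s}}d\mu(y)\le\La,
\qquad\text{and hence}\qquad \mu(B_s(x))\le C\La s^n,
\end{equation}
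for all $x\in\R^{n+1}$ and $s>0$. Second, for $v\in H^1$ one has (see
\cite{E,DX})
\begin{equation}\label{x2}
\int_M|X|^2v^2\rho\le16\|\na v\|^2+4n\|v\|^2 .
\end{equation}
Third, the symmetric form
$$Q(v,w)=(\na v,\na w)-\tfrac14(v,w),\qquad Q(v)=Q(v,v),$$
is nonnegative on the functions in $H^1$ with $(v,1)=0$, by \cite{DX,BT}.

The semigroup $P_s=e^{s\oL}$ has the kernel
$$p_s(x,y)=\big(4\pi(1-e^{-s})\big)^{-\frac{n+1}2}
\exp\Big(-\frac{|y-e^{-s/2}x|^2}{4(1-e^{-s})}\Big).$$
By \eqref{ent}, $\int_Mp_s(x,y)d\mu(y)\le C\La(1-e^{-s})^{-1/2}$. The operator
$v\mapsto(1-\oL)^{-1}(v\mu)|_M$ is symmetric on $L^2(M,\rho\,d\mu)$ and has the
kernel $\int_0^\infty e^{-s}p_s\,ds$, so its norm is at most $C\La$ by Schur's
test. By duality, $\|f|_M\|^2\le C\La\int(|\ona f|^2+f^2)\rho$. With the
Gaussian Poincar\'e inequality this gives
\begin{equation}\label{tr}
\|f|_M\|^2\le C\La\int|\ona f|^2\rho\qquad\text{whenever }(f|_M,1)=0 .
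\end{equation}

Let $\mathcal N$ be the self-adjoint operator on $L^2(M,\rho\,d\mu)$ associated
with the closed form $v\mapsto\min\{\int|\ona f|^2\rho;\ f|_M=v\}$. Its kernel
consists of the constants. For $t>0$ put
$$A=A_t=(1+t\mathcal N)^{-1}.$$
Then $Av=f|_M$, where $f$ minimizes $t\int|\ona f|^2\rho+\|f|_M-v\|^2$. We denote
this minimizer by $\widehat Av$. It satisfies
\begin{equation}\label{res}
-\oL f=\frac{v-Av}{t}\,\mu,\qquad
t\int|\ona f|^2\rho=(Av,v-Av)\le\|v\|^2 .
\end{equation}
The map $\widehat A$ preserves positivity, and $A$ preserves the condition
$(v,1)=0$. Under this condition \eqref{tr} gives $\|Av\|\le C\La t^{-1}\|v\|$.
If $v$ is smooth, then $f$ is continuous and is smooth up to $M$ from each side.
This is the usual bootstrap, since the trace of $f$ on $M$ has one more
derivative than the density in \eqref{res}.

\begin{lemma}\label{Reilly}
Let $v\in H^1$ be smooth and let $f=\widehat Av$. Then $\|\na Av\|\le\|\na v\|$
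and
\begin{equation}\label{rei}
t\int|\ona^2f|^2\rho=2Q(Av,v-Av)=Q(v)-Q(Av)-Q(v-Av).
\end{equation}
In particular, $A$ is a contraction of $H^1$.
\end{lemma}

\begin{proof}
Put $w=Av$ and $j=(v-w)/t$. Then $j=f_\nu^--f_\nu^+$, where $+$ refers to the
side into which $\nu$ points. Away from $M$ we have
$\frac12\oL|\ona f|^2=|\ona^2f|^2+\frac12|\ona f|^2$. On either side of $M$,
\eqref{ss} gives $0=\oL f=\LL w+f_{\nu\nu}$, and therefore
\begin{equation}\label{flux}
\tfrac12\partial_\nu|\ona f|^2
=-f_\nu\LL w+\lan\na f_\nu,\na w\ran+\lan B(\na w,\na w),\nu\ran .
\end{equation}
The last term is the same on the two sides, so it cancels in the divergence
theorem. For $\zeta\in C_c^\infty(\R^{n+1})$ we get
\begin{align*}
\int\zeta^2\big(|\ona^2f|^2+\tfrac12|\ona f|^2\big)\rho
&+2\int\zeta\,\ona^2f(\ona f,\ona\zeta)\rho\\
&=2\int_M\big(\zeta^2\lan\na j,\na w\ran+\zeta j\lan\na\zeta,\na w\ran\big)\rho .
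\end{align*}
Insert $t\na j=\na v-\na w$ and use Young's inequality. As $\zeta\to1$ with
$\sup|\ona\zeta|\to0$, we see first that $\ona^2f$ and $\na w$ are square
integrable for the weight $\rho$, and then that
$$t\int\big(|\ona^2f|^2+\tfrac12|\ona f|^2\big)\rho=2(\na w,\na v-\na w).$$
Hence $\|\na w\|\le\|\na v\|$, and \eqref{rei} follows from \eqref{res}.
\end{proof}

Fix any $\ep\in(\lambda_1-\frac14,\,1]$ and put $m=n+2$. Our aim is to prove
$\ep\ge c\La^{-4}$.

\begin{lemma}\label{choice}
There are $t\in(0,C\La]$ and a smooth function $\psi$ on $M$ with $(\psi,1)=0$
such that, for $A=A_t$,
$$\phi=A^m\psi-A^{m+1}\psi,\qquad \Phi=t\widehat A(A^m\psi),\qquad
W=\ona^2\Phi\ \text{ on }\R^{n+1}\setminus M,$$
we have $-\oL\Phi=\phi\mu$, $(\phi,1)=0$, $\|\phi\|=1$,
$\|\phi\|_{H^1}+\|\psi\|_{H^1}\le C$, and
\begin{equation}\label{small}
\int|\ona\Phi|^2\rho\le Ct,\qquad \int|W|^2\rho\le C\ep t .
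\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $u\in H^1$ with $(u,1)=0$, $\|u\|=1$ and $Q(u)\le\ep$. Put
$\psi_t=(1-A_t)A_tu$ and $\phi_t=(1-A_t)A_t^m\psi_t$. By the resolvent identity
$A_t-A_s=\frac{s-t}t(1-A_t)A_s$ and Lemma \ref{Reilly}, the map $t\mapsto A_tu$
is $C^1$ into $H^1$, with $t\partial_tA_tu=-\psi_t$. Since
$A_tu=\psi_t+A_t^2u$, formula \eqref{rei} for $v=A_tu$ yields
$$-t\partial_tQ(A_tu)=2Q(\psi_t)+2Q(A_t^2u,\psi_t)\ge2Q(\psi_t)\ge0 .$$
Also $0\le Q(A_tu)\le Q(u)$ by \eqref{rei}. Integration and the spectral theorem
give
$$\int_0^\infty Q(\psi_t)\frac{dt}t\le\frac\ep2,\qquad
\int_0^\infty\|\psi_t\|^2\frac{dt}t=\frac16,\qquad
\int_0^\infty\|\phi_t\|^2\frac{dt}t=\int_0^\infty\frac{s^3\,ds}{(1+s)^{2m+6}} .$$
So for some $t$ we have $\|\psi_t\|^2+\ep^{-1}Q(\psi_t)<C\|\phi_t\|^2$. Let
$\psi=\psi_t/\|\phi_t\|$. Then $\|\phi\|=1$, $Q(\psi)\le C\ep$, and
$\|\phi\|_{H^1}\le2\|\psi\|_{H^1}\le C$. The equation for $\Phi$ and the first
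bound in \eqref{small} come from \eqref{res}. By \eqref{rei},
$$\int|W|^2\rho\le tQ(A^m\psi)\le tQ(\psi)\le C\ep t .$$
Finally, $1=\|\phi\|\le\|A\psi\|\le C\La/t$.
\end{proof}

We keep $t,\psi,\phi,\Phi$ and $W$ fixed for the rest of the paper. Next we show
that $\phi$ varies slowly at scales below $t/\La$. The distances are Euclidean,
so the estimate also compares points on different sheets. The first half of the
proof is a standard argument for potentials of Kato class (compare \cite{AS}).

\begin{lemma}\label{osc}
There is a smooth function $\omega>0$ on $M$ with $\|\omega\|_{H^1}\le C$ and the
following property. For each $R\ge1$ there is $c_R>0$ such that, if
$0<\eta\le1$ and $r=c_R\eta^2t/\La$, then $r\le1$ and
\begin{equation}\label{os}
|\phi(x)-\phi(y)|\le\eta\,\omega(x)
\qquad\text{for }x,y\in M,\quad |x|\le2R+1,\quad |x-y|\le r .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0=\psi$ and $F_0=\big(\psi^2+1/\int_M\rho\big)^{1/2}$. For $i\ge1$ let
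$f_i=\widehat A(f_{i-1}|_M)$ and $F_i=\widehat A(F_{i-1}|_M)$. Then
$|f_i|\le F_i$, and $\phi=f_m-f_{m+1}$ on $M$. Define
$\omega=\sum_{i=1}^{m+2}F_i|_M$. Lemma \ref{Reilly} gives
$\|\omega\|_{H^1}\le C$.

As a function of $z$, the quotient $p_a(x,z)p_b(z,y)/p_{a+b}(x,y)$ is a Gaussian
probability density with covariance $2s\,\mathrm{Id}$, where
$s^{-1}=(1-e^{-a})^{-1}+e^{-b}(1-e^{-b})^{-1}$. Thus \eqref{ent} implies, for
$0<a,b\le1$,
\begin{equation}\label{bridge}
\int_Mp_a(x,z)p_b(z,y)d\mu(z)\le C\La\big(a^{-1/2}+b^{-1/2}\big)p_{a+b}(x,y).
\end{equation}
For $i\ge1$, Duhamel's formula and \eqref{res} give
$$F_i=U_s-\frac1t\int_0^sP_a(F_i\mu)\,da,\qquad
U_s=P_sF_i+\frac1t\int_0^sP_a(F_{i-1}\mu)\,da .$$
In particular $F_i\le U_s$ for every $s$. By \eqref{bridge}, for $s\le1$,
$$\frac1t\int_0^sP_a(F_i\mu)\,da\le\frac1t\int_0^sP_a(U_{s-a}\mu)\,da
\le\frac{C\La\sqrt s}{t}\,U_s .$$
Put $\ell=ct/\La$, with $c$ so small that $\ell\le1$ and the last factor is at
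most $\frac12$ for $s=\ell^2$. Then $F_i\ge\frac12U_{\ell^2}$. Let $x\in M$ with
$|x|\le2R+1$. For $\ell^2/2\le s\le\ell^2$ we have
$p_s(x,\cdot)\ge C_R^{-1}\ell^{-n-1}$ on $B_\ell(x)$, and hence
\begin{equation}\label{harn}
\ell^{-n-1}\int_{B_\ell(x)}F_i+\frac{\ell^{1-n}}t\int_{B_\ell(x)}F_{i-1}\,d\mu
\le C_R\,\omega(x),\qquad 1\le i\le m+2 .
\end{equation}

Now rescale $B_\ell(x)$ to $B_1$, and let $\tilde\mu$ be $\ell/t$ times the
volume measure of the rescaled hypersurface. By \eqref{ent}, $\tilde\mu$ gives
mass at most $Cs^n$ to each ball of radius $s$. The rescaled functions solve
$$-\oDe f_i+\lan V,\ona f_i\ran=(f_{i-1}-f_i)\tilde\mu\qquad(i\ge1),$$
where $V$ is an affine vector field with $C^1$ norm at most $C_R$. By
\eqref{harn}, $C_R\omega(x)$ bounds the norm of $f_i$ in $L^1(B_1)$ for
$1\le i\le m+1$, and in $L^1(B_1,\tilde\mu)$ for $0\le i\le m+1$.

In a ball $B_s$ with $\frac34\le s\le1$, write $f_i$ as the Green potential of
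the right hand side plus a solution of the homogeneous equation. On smaller
balls the latter is bounded in $C^1$ by the two $L^1$ bounds. The Green function
$G(y,z)$ is at most $C_R|y-z|^{1-n}$, so it is uniformly bounded in
$L^{(n+1)/n}(\tilde\mu)$ in each variable. By Young's inequality it maps
$L^{q_k}(\tilde\mu)$ to $L^{q_{k+1}}(\tilde\mu)$, where
$1/q_k=1-\frac k{n+1}$. By induction on $k=0,\dots,n+1$, all $f_i$ with
$k\le i\le m+1$ are bounded by $C_R\omega(x)$ in $L^{q_k}(\tilde\mu)$ on the ball
of radius $1-\frac{k}{4n+4}$. Thus $f_{m-1},f_m,f_{m+1}$ are bounded by
$C_R\omega(x)$ on the support of $\tilde\mu$ in $B_{3/4}$. Since
$$|G(y,z)-G(y',z)|\le C_R|y-y'|^{1/2}\big(|y-z|^{1/2-n}+|y'-z|^{1/2-n}\big),$$
the functions $f_m$ and $f_{m+1}$ are bounded by $C_R\omega(x)$ in
$C^{1/2}(B_{1/2})$. Scaling back, we get
$|\phi(x)-\phi(y)|\le C_R(|x-y|/\ell)^{1/2}\omega(x)$ for $|x-y|<\ell/2$, which
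proves \eqref{os}.
\end{proof}

\section{Tilt Estimate for Self-shrinkers}

For $x,y\in M$, let $S_x=\nu(x)\otimes\nu(x)$ and $T_x=\mathrm{Id}-S_x$ be the
normal and tangential projections, and let
$$\theta=\theta(x,y)=\big(1-\lan\nu(x),\nu(y)\ran^2\big)^{1/2}$$
be the sine of the angle between the tangent planes. For a function $a$ on $M$
put $Da=\na a+aH$ and $a^*=|a|+|\na a|$, and write $k*a$ for the convolution of a
kernel $k$ with $a\mu$. The first variation formula reads
\begin{equation}\label{fv}
\dv(aT\mu)=Da\,\mu .
\end{equation}

Fix a smooth, radial, radially non-increasing function $\sigma\ge0$ with
integral one, supported in $B_1$ and positive on $\overline{B}_{1/2}$. Let
$\sigma_s=s^{-n-1}\sigma(\cdot/s)$, and let $\Gamma$ be the decaying fundamental
solution of $-\oDe$. For $0<r\le1$ define
$$\chi=\frac1{2\sqrt r}\int_0^r\sigma_s\frac{ds}{\sqrt s},\qquad
K=\Gamma-\chi*\Gamma,\qquad
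\kappa(z)=r^{1/2}|z|^{1/2-n}\,\mathbf 1_{\{|z|\le r\}} .$$
Then $\chi$ is a radially non-increasing probability density supported in $B_r$,
and
\begin{equation}\label{chi}
\chi(z)\ge c\,r^{-1/2}|z|^{-n-1/2}\qquad\text{for }|z|\le r/4 .
\end{equation}
By Newton's theorem $K$ is supported in $B_r$, $0\le K\le\Gamma$, and
$|\ona K(z)|=|\ona\Gamma(z)|\int_{|y|>|z|}\chi$. The last integral is at most
$\min\{1,Cr^{n+1}\chi(z)\}$. Treating $|z|\le r/4$ by \eqref{chi} and
$|z|\ge r/4$ by this bound, and using \eqref{ent}, we obtain
\begin{equation}\label{ker}
K+|z||\ona K|\le C\kappa,\qquad |\ona K|^2\le C\chi\kappa,\qquad
\int_M\kappa(x-y)d\mu(y)\le C\La r .
\end{equation}
In double integrals these kernels are always evaluated at $x-y$.

For $a\in C_c^\infty(M)$, let $W_a\in L^2(\R^{n+1})$ be the Hessian of
$\Gamma*a$ away from $M$. As distributions,
\begin{equation}\label{dist}
\ona^2(\Gamma*a)=W_a-aS\mu,\qquad\text{and likewise}\qquad
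\ona^2\Phi=W-\phi S\mu .
\end{equation}
We consider the symmetric bilinear form
$$\mathcal B(a,b)=\int\lan W_a,\,W_b-\chi*W_b\ran .$$
The Fourier multiplier of $1-\chi*$ takes values in $[0,2]$, so
\begin{equation}\label{psd}
\int|W_b-\chi*W_b|^2\le2\,\mathcal B(b,b).
\end{equation}

\begin{lemma}\label{ident}
Let $a,b\in C_c^\infty(M)$, where $b$ is supported in $B_{2R+1}$. Then
\begin{align*}
\Big|\mathcal B(a,b)&-\iint\chi\,\theta^2\,b(x)a(y)\Big|\\
&\le C_R\iint\Big(\kappa\,b^*(x)a^*(y)
+\theta\sqrt{\chi\kappa}\,\big(b^*(x)|a(y)|+|b(x)|a^*(y)\big)\Big).
\end{align*}
\end{lemma}

\begin{proof}
For a radial kernel $k$ put
$$\mathcal E_k(a,b)=\int_M\big(\lan Da,(\ona k)*b\ran+\lan Db,(\ona k)*a\ran\big)d\mu,$$
where singular integrals are principal values. We apply the unweighted version
of \eqref{flux} to $f=\Gamma*a$. Here $f_\nu^--f_\nu^+=a$ and
$f_{\nu\nu}=-\Delta f+\lan H,\nu\ran f_\nu$ on each side, and the mean of the two
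boundary values of $\ona f$ is the principal value $(\ona\Gamma)*a$. Hence
$$\int|W_a|^2=\int_M\big(2\lan\na a,\na f\ran
+a\lan H,\nu\ran(f_\nu^-+f_\nu^+)\big)d\mu=\mathcal E_\Gamma(a,a),$$
and by polarization $\int\lan W_a,W_b\ran=\mathcal E_\Gamma(a,b)$.

Next we expand $\int\lan W_a,\sigma_s*W_b\ran$ into four terms by \eqref{dist}.
The two Hessians contribute $\iint\sigma_s\,b(x)a(y)$, after integration by
parts. The two measures contribute $\iint\sigma_s(1-\theta^2)\,b(x)a(y)$. Since
$S=\mathrm{Id}-T$, formula \eqref{fv} shows that one mixed term equals
$$\int_Ma\,\lan S,\ona^2(\sigma_s*\Gamma*b)\ran d\mu
=-\iint\sigma_s\,b(x)a(y)+\int_M\lan Da,\ona(\sigma_s*\Gamma*b)\ran d\mu,$$
and the other is symmetric. The sum is
$\mathcal E_{\sigma_s*\Gamma}(a,b)-\iint\sigma_s\theta^2\,b(x)a(y)$. Subtracting
this from $\mathcal E_\Gamma(a,b)$ and averaging in $s$, we arrive at the
identity
\begin{equation}\label{key}
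\mathcal B(a,b)=\iint\chi\,\theta^2\,b(x)a(y)+\mathcal E_K(a,b).
\end{equation}
To justify the averaging and to estimate $\mathcal E_K$, we integrate by parts on
$M$. For $k=\Gamma-\sigma_s*\Gamma$, for $k=K$, or for $k=\sigma_s$, \eqref{fv}
gives
\begin{equation}\label{ibp}
(\ona k)*a\,(x)=\int_M\big(k(x-y)Da(y)+a(y)S_y\ona k(x-y)\big)d\mu(y).
\end{equation}
Locally $\lan\nu(y),x-y\ran=O(|x-y|^2)$, so this integral converges absolutely,
and uniformly in $s$ for the first kernel. Thus Fubini's theorem applies, and
$$\mathcal E_K(a,b)=2\iint K\lan Db(x),Da(y)\ran
+\iint\big\lan a(y)S_yDb(x)-b(x)S_xDa(y),\,\ona K\big\ran .$$
We have $|S_y\na b(x)|\le\theta|\na b(x)|$ and
$|S_x\na a(y)|\le\theta|\na a(y)|$. By \eqref{ss}, $|H|\le C_R$ at the points
involved, and
$$|S_yH(x)-S_xH(y)|=\tfrac12|S_yS_xx-S_xS_yy|\le C_R\theta+|x-y| .$$
The lemma now follows from \eqref{ker}.
\end{proof}

Where $\phi$ is not too small, Lemma \ref{osc} says that it keeps its sign on a
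ball of radius $r$. There the first term of \eqref{key} is positive, and we can
estimate it.

\begin{lemma}\label{tilt}
Let $R\ge1$, $0<\tau\le1$ and $0<\eta\le\tau/2$, and let $r$ be as in Lemma
\ref{osc}. Put
$$E=\{x\in M;\quad |x|\le2R,\quad |\phi(x)|\ge2\tau\omega(x)\}.$$
Then
$$\int_E\phi(x)^2\int_M\chi\,\theta^2\,d\mu(y)\,d\mu(x)\le C_R(\La r+\ep t).$$
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_1\,\beta\big(\phi/(\tau\omega)\big)$. Here $\zeta_1$ is a
cut-off function equal to $1$ on $B_{2R}$ and supported in $B_{2R+1}$, and
$\beta:\R\to[0,1]$ is a fixed smooth function equal to $0$ on $[-1,1]$ and to $1$
outside $(-2,2)$. Then $\zeta=1$ on $E$, so it suffices to bound the finite
quantity
$$I=\iint\chi\,\theta^2\,\zeta(x)^2\phi(x)^2 .$$
Let $U=B_{2R+3}$, let $a\in C_c^\infty(M)$ agree with $\phi$ in $U$, and let
$b=\zeta^2\phi$. With $p=|\phi|+|\na\phi|+|\na\omega|$ we have
$$a^*\le p\ \text{ in }U,\qquad b^*\le C\zeta p,\qquad\int_Up^2d\mu\le C_R .$$
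If $\zeta(x)\ne0$ and $|x-y|\le r$, then \eqref{os} gives
$|\phi(y)-\phi(x)|\le\frac12|\phi(x)|$. Hence
$$\iint\chi\theta^2\,b(x)a(y)\ge\tfrac12I,\qquad
\iint\chi\theta^2\,b(x)b(y)\le\iint\chi\theta^2\,b(x)^2\le I,$$
and also $b^*(x)|a(y)|\le C\zeta(x)|\phi(x)|p(x)$ for $|x-y|\le r$. By the
Cauchy--Schwarz inequality and the last bound in \eqref{ker}, the error in Lemma
\ref{ident} is at most $C_R(\La r+\sqrt{I\La r})$ for both pairs $(a,b)$ and
$(b,b)$. Therefore
\begin{equation}\label{two}
\mathcal B(a,b)\ge\tfrac14I-C_R\La r,\qquad \mathcal B(b,b)\le C_R(I+\La r).
\end{equation}

It remains to bound $\mathcal B(a,b)$ from above in terms of $W$. By
\eqref{dist}, the tensor
$$Z=W_b-\chi*W_b=\ona^2(K*b)-\oDe\big(K*(bS)\big)$$
has compact support in $U$. Moreover $\dv\dv Z=\oDe Y$, where
$$Y=\oDe(K*b)-\dv\dv\big(K*(bS)\big)$$
also has compact support in $U$. Taking Fourier transforms, we see that
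$\|Y\|_{L^2}\le\|Z\|_{L^2}$. In $U$ the function $k=\Phi-\Gamma*a$ satisfies
$\ona^2k=W-W_a\in L^2$ by \eqref{dist}, and $\oDe k=\mathrm{tr}\,W$. So
$\int\lan\ona^2k,Z\ran=\int Y\,\oDe k$, that is,
$$\mathcal B(a,b)=\int\lan W,Z\ran-\int Y\,\mathrm{tr}\,W .$$
By \eqref{small} and \eqref{psd},
$\mathcal B(a,b)\le C_R\sqrt{\ep t\,\mathcal B(b,b)}$. Together with \eqref{two}
this gives $I\le C_R(\La r+\ep t)$.
\end{proof}

\section{The First Eigenvalue of Self-shrinkers and Applications}

We keep the notation of Lemma \ref{tilt}. Put $s=r/4$, and define the local
average
$$\overline\phi=\frac{\sigma_s*\phi}{\sigma_s*1}\qquad\text{on }M .$$
This is a smooth function, and \eqref{os} gives
$|\overline\phi-\phi|\le\eta\omega$ on $M\cap B_{2R+1}$.

\begin{lemma}\label{grad}
We have
$$\int_E|\na\overline\phi|^2d\mu
\le C_{R,\tau}\,\La^2\Big(\eta^2+\frac{\ep}{\eta^2}\Big).$$
\end{lemma}

\begin{proof}
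Let $x\in E$. Since $|H|\le C_R$ on $B_1(x)$, the monotonicity formula \cite{Al}
gives $\sigma_s*1\,(x)\ge C_R^{-1}r^{-1}$. Put $a=\phi-\overline\phi(x)$, so that
$|a|\le2\eta\omega(x)$ on $B_s(x)$ and
$(\sigma_s*1)\na\overline\phi=T_x\big((\ona\sigma_s)*a\big)$ at $x$. The operator
$T_xS_y$ has norm $\theta$. So \eqref{ibp} yields
\begin{equation}\label{three}
|\na\overline\phi(x)|\le C_R\Big(r\,|\sigma_s*\na\phi\,(x)|+\eta\omega(x)
+\frac{\eta\omega(x)}{r^{n+1}}\int_{B_s(x)}\theta\,d\mu\Big).
\end{equation}

For the first term, we take the gradient of
$\oDe\Phi=\frac12\lan X,\ona\Phi\ran-\phi\mu$ and use \eqref{dist} and
\eqref{ss}:
$$\dv W-\dv(\phi S\mu)=\tfrac12\ona\Phi+\tfrac12WX+\phi H\mu-\ona(\phi\mu).$$
In view of \eqref{fv}, this says that
$$\na\phi\,\mu=-\dv W+\tfrac12WX+\tfrac12\ona\Phi .$$
Convolving with $\sigma_s$, we get
$$r^2|\sigma_s*\na\phi\,(x)|^2
\le C_R\,r^{-n-1}\int_{B_s(x)}\big(|W|^2+r^2|\ona\Phi|^2\big).$$
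By \eqref{ent} and \eqref{small}, the integral of this over $E$ is at most
$C_R\La(\ep t/r+rt)$.

The square of the second term in \eqref{three} has integral at most $C_R\eta^2$
over $E$. For the third term, \eqref{ent} and \eqref{chi} give
$$\Big(\frac1{r^{n+1}}\int_{B_s(x)}\theta\,d\mu\Big)^2
\le\frac{C\La}r\int_M\chi\,\theta^2\,d\mu(y).$$
Since $\omega\le|\phi|/(2\tau)$ on $E$, Lemma \ref{tilt} shows that the square of
the third term has integral at most $C_{R,\tau}\,\eta^2\La(\La+\ep t/r)$ over
$E$. Now recall that $r=c_R\eta^2t/\La$, $t\le C\La$ and $\La\ge1$.
\end{proof}

\noindent{\it\textbf{Proof of Theorem \ref{main}}.}
Let $\zeta_0$ be a cut-off function equal to $1$ on $B_R$ and supported in
$B_{2R}$, with $0\le\zeta_0\le1$ and $|\ona\zeta_0|\le2/R$. Consider the
Lipschitz function
$$v=\zeta_0\,\mathrm{sgn}(\overline\phi)\,\max\{|\overline\phi|-3\tau\omega,\,0\}.$$
Since $|\overline\phi-\phi|\le\tau\omega$ on the support of $\zeta_0$, we have
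$$\{v\ne0\}\subset E,\qquad |v|\le|\phi|,\qquad |v-\zeta_0\phi|\le4\tau\omega .$$
Recall that $\|\phi\|=1$ and $\|\phi\|_{H^1}+\|\omega\|_{H^1}\le C$, where $C$
depends only on $n$. With \eqref{x2} we obtain
$$(\phi,v)\ge1-\frac C{R^2}-C\tau,\qquad
\|\na v\|\le\frac2R+C\tau+\Big(\int_E|\na\overline\phi|^2d\mu\Big)^{1/2}.$$
Fix $R$ and $\tau$, depending only on $n$, so that $CR^{-2}+C\tau\le\frac14$ and
$2/R+C\tau\le\frac18$. Because $(\phi,1)=0$ and $\lambda_1\ge\frac14$, we have
$(\phi,v)\le2\|\na v\|$. Hence $\int_E|\na\overline\phi|^2d\mu\ge\frac1{16}$, and
Lemma \ref{grad} gives a constant $C_0=C_0(n)$ with
$$1\le C_0\La^2\Big(\eta^2+\frac\ep{\eta^2}\Big)
\qquad\text{for all }0<\eta\le\tau/2 .$$
We may assume $C_0\ge2\tau^{-2}$. The choice $\eta^2=(2C_0\La^2)^{-1}$ is then
allowed, and it gives $\ep\ge(4C_0^2\La^4)^{-1}$. Letting $\ep$ decrease to
$\lambda_1-\frac14$ completes the proof. \qed

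\medskip

Ding--Xin \cite{DX} showed that a compact embedded self-shrinker of genus $g$ in
$\R^3$ satisfies $\int_M\rho\le32\pi(1+g)$, that is, $\La\le8(1+g)$. So in this
case the gain can be expressed by the genus alone.

\begin{corollary}
There is an absolute constant $c>0$ such that every compact embedded
self-shrinker of genus $g$ in $\R^3$, of any diameter, satisfies
$$\lambda_1\ge\frac14+\frac c{(1+g)^4}.$$
\end{corollary}

In the normalization \eqref{ss}, a theorem of Li--Zhao \cite[Theorem 1.1]{LZ}
says that a connected complete properly immersed self-shrinking hypersurface with
$|B|^2<\frac12+\lambda_1$ is a hyperplane or a generalized round cylinder. For
properly embedded self-shrinkers they deduced this conclusion from
$|B|^2<\frac34$, and from $|B|^2\le\frac34$ when $n=2$. Theorem \ref{main} goes
past that threshold in all dimensions.

\begin{corollary}
Let $M^n$, $n\ge2$, be a properly embedded self-shrinker in $\R^{n+1}$ with
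entropy $\La$. If $|B|^2<\frac34+c(n)\La^{-4}$ on $M$, and in particular if
$|B|^2\le\frac34$, then up to a rotation $M$ is $\R^n$ or
$\mathbb S^k(\sqrt{2k})\times\R^{n-k}$ with $1\le k\le n$.
\end{corollary}

\end{document}
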